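\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Conelike singularities of weighted maximal graphs for non-analytic height-dependent weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the non-removable isolated singularities of spacelike graphs in $\mathbb{L}^{n+1}$, $n\geq2$, that are stationary for an area functional whose weight is an arbitrary $\mathcal{C}^1$ function of the height. No curvature condition is imposed. Although the equation is not analytic, the moduli space is always the set of nowhere vanishing real analytic functions on $\Sp$. The classification extends to weights that blow up at the height of the singularity, and covers the singular $\alpha$-maximal graphs in the optimal range $\alpha<n-1$. In contrast, the known classification of non-degenerate singular curves by pairs of analytic functions holds only for analytic weights.
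\end{abstract}

\section{Introduction}
Let $\mathbb{L}^{n+1}$, $n\geq 2$, be $\R^n\times\R$ with the metric $|dx|^2-dt^2$, and let $\varphi$ be a function of the height $t$. A spacelike graph $t=u(x)$ is called \emph{$\varphi$-maximal} if it is stationary for
$$\int e^{-\varphi(u)}\,W\,dx,\qquad W=\sqrt{1-|Du|^2},$$
that is, if
\begin{equation}\label{eq}
\M u:=\Delta u+\frac{D^2u(Du,Du)}{1-|Du|^2}=\dot\varphi(u),\qquad |Du|<1.
\end{equation}
These graphs are the maximal graphs of the Robertson--Walker metric $e^{-2\varphi/n}(|dx|^2-dt^2)$. Besides the constant weights, the most studied cases are
\begin{itemize}
\item $\varphi(t)=t$, which gives the translating solitons of the mean curvature flow;
\item $\varphi(t)=\alpha\log t$, which gives the singular $\alpha$-maximal graphs (see \cite{Lo}, where rotational examples in $\mathbb{L}^3$ are described).
\end{itemize}

We consider $\mathcal{C}^2$ solutions of \eqref{eq} on a punctured ball centered at the origin, and identify two of them if they agree near the puncture. Such a solution has a Lipschitz extension, and we normalize the height so that $u(0)=0$. The singularity is \emph{removable} if the extension is $\mathcal{C}^1$ and $|Du(0)|<1$. (It is then a classical solution on the ball if $\dot\varphi$ is H\"older continuous.) We write $r=|x|$ and $\theta=x/r$.

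By the work of Ecker \cite{E} and Bartnik \cite{B}, a non-removable singularity is asymptotic to a light cone when the ambient metric is smooth; see \cite{CWZ} for recent work on maximal graphs with several such points. The tangent cone therefore says little about the solution. In $\mathbb{L}^3$, a finer description was given by Fern\'andez, L\'opez and Souam \cite{FLS} for maximal surfaces, and by G\'alvez, Jim\'enez and Mira \cite{GJM} for analytic prescribed mean curvature and non-vanishing Gaussian curvature.

The closest result to ours is due to Mart\'inez, Mart\'inez-Trivi\~no and dos Santos \cite[Theorem B]{MMS}. For $n=2$ and real analytic $\varphi$, they show that the non-removable singularities of \eqref{eq} near which the Gaussian curvature does not vanish correspond to analytic star-shaped Jordan curves. They also classify the non-degenerate singular points of weighted maxfaces by pairs of analytic functions \cite[Theorem A]{MMS}. In both theorems, existence and uniqueness rest on the analyticity of $\varphi$.

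We determine the role of this hypothesis in each case. For isolated singularities it can be dropped, together with the restrictions on the curvature and the dimension, and the moduli space still consists of analytic functions.

\begin{maintheorem}\label{A}
Let $n\geq2$ and let $\varphi$ be of class $\mathcal{C}^1$ near $0$. Let $\mathcal{M}$ be the class of solutions of \eqref{eq} with a non-removable isolated singularity at the origin and $u(0)=0$. For every $u\in\mathcal{M}$ the limit
$$B_u(\theta)=\lim_{r\to0}\ r^{n-1}\,\frac{u_r}{W}(r\theta)$$
exists uniformly in $\theta$, and $u\mapsto B_u$ is a bijection from $\mathcal{M}$ onto the set of nowhere vanishing real analytic functions on $\Sp$. Near the origin, $u$ has the sign of $B_u$, $\det D^2u\neq0$, and
\begin{equation}\label{expansion}
|u|=r-\frac{r^{2n-1}}{2(2n-1)B_u(\theta)^2}+O(r^{2n}).
\end{equation}
If $n=2$, the Gaussian curvature $K$ satisfies $r^4K\to B_u^2$.
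\end{maintheorem}

The weight may also degenerate at the height of the singularity. Let $\varphi\in\mathcal{C}^1(0,T)$. We say that a solution of \eqref{eq} on a punctured ball is \emph{conelike} if $u/r\to1$ as $r\to0$.

\begin{maintheorem}\label{B}
Let $n\geq 2$ and let $\varphi\in\mathcal{C}^1(0,T)$ satisfy
\begin{equation}\label{H}
-\infty<\liminf_{t\to0}t\dot\varphi(t)\leq\limsup_{t\to0}t\dot\varphi(t)<n-1.
\end{equation}
For every conelike solution the limit
$$b_u(\theta)=\lim_{r\to0}\frac{u^{n-1}e^{-\varphi(u)}}{W}(r\theta)$$
exists uniformly in $\theta$, and $u\mapsto b_u$ is a bijection from the class of conelike solutions onto the set of positive real analytic functions on $\Sp$.

If instead $t\dot\varphi\geq n-1$ near $0$, there are no conelike solutions.
\end{maintheorem}

This settles the case $\varphi=\alpha\log t$ for every $\alpha\in\R$.

For singular curves the situation is the opposite. By \cite{MMS}, if $n=2$ and $\varphi$ is analytic, then for all analytic $A,B$ with $A^2+B^2\neq0$ there is a $\varphi$-maxface $\Psi$ (see Section \ref{s6}), with conformal parameter $s+iv$, such that $\Psi(0,0)=0$ and
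\begin{equation}\label{data}
\Psi_s(s,0)=A(s)(\cos s,-\sin s,1),\qquad \Psi_v(s,0)=B(s)(\cos s,-\sin s,1).
\end{equation}
Conelike singularities have $A\equiv0$.

\begin{maintheorem}\label{C}
Let $n=2$ and let $\varphi$ be of class $\mathcal{C}^2$ near $0$. Suppose that some $\varphi$-maxface with $\Psi(0,0)=0$ satisfies \eqref{data} with $A,B$ real analytic and $A(0)\neq0$. Then $\varphi$ is real analytic near $0$.
\end{maintheorem}

The proofs of Theorems \ref{A} and \ref{B} do not use conformal parameters. We take the height as an independent variable, so that the equation is analytic in all the remaining ones. For non-degenerate elliptic equations, this idea was used by Constantin and Escher \cite{CE} and by Koch and Nadirashvili \cite{KN} to prove the analyticity of level sets. Here we need it uniformly up to a point where ellipticity is lost and where no gradient estimate is known in advance.

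Several other known techniques are adapted along the way. The two-point arguments of Section \ref{s2} are in the style of \cite{AC,IL}. The boundary oscillation estimates follow Krylov \cite{Kr}, and the passage from flatness to a gradient bound is in the spirit of Savin \cite{Sa}. We also use Angenent's parameter trick \cite{An} and the Nagumo--Walter proof of the Cauchy--Kovalevskaya theorem \cite{Na,Wa}.

In Section \ref{s2} we reduce the problem to conelike solutions. In Section \ref{s3} we show that $b_u$ exists, and in Section \ref{s4} that it is analytic. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}, and Theorem \ref{C} in Section \ref{s6}.

\section{Removable and conelike singularities}\label{s2}
Since our weights are only $\mathcal{C}^1$, we give a proof of the Ecker--Bartnik alternative that uses nothing but a bound for $\M u$. Write
$$\M u=\operatorname{tr}\big(\mathbf{a}(Du)D^2u\big),\qquad \mathbf{a}(p)=I+\frac{p\otimes p}{1-|p|^2}.$$
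At a local minimum of $u-\psi$ we have $\M u\geq\M\psi$; we refer to this as \emph{comparison}. In the next two statements, $u$ is a $\mathcal{C}^2$ function on $\{0<r\leq r_0\}$ with $|Du|<1$, extended continuously by $u(0)=0$, and $\Lambda>0$.

\begin{lemma}\label{cone}
For $|p|<1$ let $k(p)=\liminf_{x\to0}(u-p\cdot x)/r$. If $\M u\leq\Lambda$ and $k(p)>0$ for some $p$, then $u/r\to1$.
\end{lemma}
\begin{proof}
The function $k$ is continuous and $k(p)\leq1-|p|$. Suppose that $0<k=k(p)<1-|p|$, and consider
$$\psi=p\cdot x+(k+\eps)r-2\eps r^2/r_1,\qquad 0<r\leq r_1.$$
For small $\eps>0$ we have $|D\psi|\leq|p|+k+\eps<1$ and
$$\M\psi\geq\frac1{r_1}\Big(k-3\eps-\frac{4\eps}{1-(|p|+k+\eps)^2}\Big)\geq\frac{k}{2r_1}.$$
For small $r_1$ this exceeds $\Lambda$, and $\psi\leq u$ on $r=r_1$ and at $0$. Comparison gives $u\geq\psi$, so $k(p)\geq k+\eps$, which is absurd. Hence $\{k>0\}=\{k=1-|p|\}$ is open and closed in the unit ball, and $k(0)=1$.
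\end{proof}

\begin{proposition}\label{alternative}
If $|\M u|\leq\Lambda$, then the singularity is removable, or $u/r\to1$, or $u/r\to-1$.
\end{proposition}
\begin{proof}
There is $\vartheta<1$ such that $|u(x)-u(y)|\leq\vartheta|x-y|$ whenever $|x|=r_0$, because at least a quarter of the segment $[x,y]$ lies in $\{r\geq r_0/2\}$. Choose $N$ with $\tanh(N-2\Lambda r_0)>\vartheta$ and set
$$\omega(d)=\int_0^d\tanh(N-\Lambda s)\,ds,\qquad \Phi(x,y)=u(x)-u(y)-\omega(|x-y|).$$
Note that $\omega''=-\Lambda(1-\omega'^2)$.

If $\Phi\leq0$, then $|Du|\leq\tanh N$. The field $Du/W$ is bounded, so the uniformly elliptic equation $\operatorname{div}(Du/W)=\M u/W\in L^\infty$ holds weakly across the origin. Its Lipschitz solutions have H\"older continuous gradient \cite[Chapter 4]{LU}, and the singularity is removable.

Otherwise $\Phi$ has a positive maximum at some $(x_0,y_0)$, where $x_0\neq y_0$ are interior points. Replacing $u$ by $-u$ and exchanging the points if necessary, we may assume $x_0\neq0$. Write $x_0-y_0=de$ with $|e|=1$, $d>0$, and let $J$ be the reflection in $e^\perp$. Then $Du(x_0)=\omega'(d)e$, and the $\mathcal{C}^2$ function
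$$\psi(y_0+z)=u(x_0+Jz)-\omega(d-2z\cdot e)-\Phi(x_0,y_0)$$
touches $u$ from below at $y_0$. Since $D\psi(y_0)=\omega'(d)e$ and $J$ commutes with $\mathbf{a}(\omega'(d)e)$,
$$\M\psi(y_0)=\M u(x_0)-\frac{4\omega''(d)}{1-\omega'(d)^2}\geq3\Lambda .$$
By comparison, $y_0=0$. After subtracting a small multiple of $r^2$ from $\psi$, we have $\psi<u$ and $\M\psi>2\Lambda$ on a small closed punctured ball. As $r$ is convex, for small $\eps$ we have $\M(\psi+\eps r)>\Lambda$ there, and $\psi+\eps r\leq u$ on the boundary. Thus $u\geq\psi+\eps r$, so $k(D\psi(0))>0$ and Lemma \ref{cone} applies.
\end{proof}

We will also need a gradient estimate for flat graphs.

\begin{lemma}\label{flat}
There are $\eta_0,N>0$, depending only on $n$, with the following property. If $f$ is $\mathcal{C}^2$ on the closed unit ball, $|Df|<1$, $|f|\leq\eta$ and $|\M f|\leq\eta$ with $0<\eta\leq\eta_0$, then $|Df(0)|\leq N\eta$.
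\end{lemma}
\begin{proof}
Let $\omega(d)=d-d^2/8$ and $N\geq8$. It suffices to show that
$$f(x)-f(y)-N\eta\,\omega(|x-y|)-8\eta|x|^2\leq0 .$$
Suppose there is a positive maximum at $(x,y)$, and write $x-y=de$ and $J$ as above. Then $|x|<1/2$, $0<d<1/3$ and $8\eta|x|^2\leq d$. Moreover $Df(y)=p:=N\eta\,\omega'(d)e$ and $Df(x)=p':=p+16\eta x$, and both have length at most $1/2$ if $\eta$ is small.

Take an orthonormal basis with $e_n=e$, and put $v_i=\mathbf{a}(p')^{1/2}e_i$, $v_i'=\mathbf{a}(p)^{1/2}Je_i$. Then
$$v_i-v_i'=O(\eta|x|)\quad(i<n),\qquad v_n-v_n'=2(1-|p|^2)^{-1/2}e+O(\eta|x|).$$
Adding the second derivatives in the directions $(v_i,v_i')$, we get
$$-2\eta\leq\M f(x)-\M f(y)\leq N\eta\Big(-\frac12+C\frac{\eta^2|x|^2}{d}\Big)+C\eta\leq N\eta\Big(-\frac12+C\eta\Big)+C\eta,$$
with $C=C(n)$. This is false if we take $N$ large and then $\eta_0$ small.
\end{proof}

\section{Asymptotic behavior at a conelike singularity}\label{s3}
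From now until the proof of Theorem \ref{B} we assume \eqref{H}. Put
$$\sigma=t^{n-1}e^{-\varphi(t)},\qquad \kappa=\frac{t\dot\sigma}{\sigma}=n-1-t\dot\varphi,\qquad m=\frac12\int_0^t\sigma^2,\qquad \lambda=\frac{2m}{t\sigma^2}.$$
After decreasing $T$, we have $0<\kappa_0\leq\kappa\leq\kappa_1$ and $\sigma\leq1$. Hence
\begin{equation}\label{power}
(t'/t)^{\kappa_1}\leq\sigma(t')/\sigma(t)\leq(t'/t)^{\kappa_0}\quad\text{for }t'\leq t,
\end{equation}
and $(2\kappa_1+1)^{-1}\leq\lambda\leq1$. We use the $\mathcal{C}^2$ coordinate $\tau=\log m$, which tends to $-\infty$ as $t\to0$, and regard $\sigma,\kappa,\lambda$ also as functions of $\tau$. Then $\partial_\tau=\lambda t\,\partial_t$, the derivative $\lambda_\tau=\lambda(1-\lambda-2\lambda\kappa)$ is bounded, and
\begin{equation}\label{gamma}
\gamma\leq(\log\sigma)_\tau\leq\kappa_1,\qquad \gamma:=\kappa_0/(2\kappa_1+1)<1/2 .
\end{equation}
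Our aim is to control the function
$$c=\frac{r-t}{m(t)}$$
on the graph $\Sigma$ of a conelike solution $u$. We restrict $u$ to a closed ball on which $u\geq r/2$. The letter $C$ denotes constants that may depend on $n$, $\varphi$ and $u$.

\subsection{The equation in polar coordinates}
For a function $F(x,t)$, let $\bar\nabla F=(D_xF,-F_t)$, $Q=F_t^2-|D_xF|^2$ and
$$\mathcal{N}[F]=Q\,(\Delta_xF-F_{tt}+\dot\varphi F_t)+D^2F(\bar\nabla F,\bar\nabla F).$$
At a critical point of $f(x)=F(x,u(x))$ where $dF\neq0$, the vector $\bar\nabla F$ is normal to $\Sigma$, so $Q>0$. Since $\mathbf{a}(Du)$ is the inverse of the induced metric, \eqref{eq} gives $\mathcal{N}[F]=Q\operatorname{tr}(\mathbf{a}(Du)D^2f)$ at that point. Therefore
\begin{equation}\label{touch}
\mathcal{N}[F]\geq0\ \text{ at local minima of }F|_\Sigma,\qquad \mathcal{N}[F]\leq0\ \text{ at local maxima}.
\end{equation}
By the same computation, a spacelike regular level set of $F$ is $\varphi$-maximal if and only if $\mathcal{N}[F]=0$ on it.

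In what follows $\nabla$, $\nabla^2$ and $\Delta$ act on $\Sp$. If $F=R(\theta,t)-r$, then on $\{F=0\}$ we have $Q=R_t^2-1-|\nabla R|^2/R^2$ and
\begin{align*}
\mathcal{N}[F]={}&\Big(1+\frac{|\nabla R|^2}{R^2}\Big)R_{tt}-\frac{2R_t\nabla R\cdot\nabla R_t}{R^2}+\frac{Q\Delta R}{R^2}+\frac{\nabla^2R(\nabla R,\nabla R)}{R^4}\\
&+\frac{|\nabla R|^2}{R^3}-Q\Big(\frac{n-1}{R}-\dot\varphi R_t\Big).
\end{align*}
Substitute $R=t+m\,c(\theta,\tau)$ and set
$$h=c+c_\tau,\qquad \rho=\frac Rt=1+\frac{\lambda\sigma^2c}{2},\qquad Y=\frac{\lambda\sigma\nabla c}{2\rho},\qquad q=h+\frac{\sigma^2h^2}{4}-|Y|^2 .$$
Then
\begin{equation}\label{R}
R_t=1+\frac{\sigma^2h}2,\qquad R_{tt}=\frac{\sigma^2(h_\tau+2\lambda\kappa h)}{2\lambda t},\qquad \frac{\nabla R}{R}=\sigma Y,\qquad Q=\sigma^2q,
\end{equation}
and $\mathcal{N}[F]=\sigma^2E[c]/(2\lambda t)$, where
\begin{equation}\label{E}
\begin{split}
E[c]={}&(1+\sigma^2|Y|^2)(h_\tau+2\lambda\kappa h)-\frac{2\lambda R_t}{\rho}\,\sigma Y\cdot\nabla h+\frac{2\lambda|Y|^2}{\rho}\\
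&+\frac{\lambda^2\sigma^2}{\rho^2}\big(q\Delta c+\nabla^2c(Y,Y)\big)-2\lambda q\Big(\frac{n-1}{\rho}-(n-1-\kappa)R_t\Big).
\end{split}
\end{equation}
The last bracket is $\kappa$ plus a multiple of $\sigma^2$, so the two terms $2\lambda\kappa h$ cancel. Write
$$\D f=(f_\tau,\sigma\nabla f),\qquad \D^2f=(f_{\tau\tau},\sigma\nabla f_\tau,\sigma^2\nabla^2f),\qquad L_a=\partial_\tau^2+\partial_\tau+a\sigma^2\Delta .$$
The cancellation gives the following two properties.
\begin{itemize}
\item[(P1)] We have
$$E[c]=L_{\lambda^2c}\,c+E_2\cdot\D^2c+E_1\cdot\D c+\sigma^2E_0,$$
where the $E_j$ are polynomials in $c,\D c,1/\rho,\lambda,\kappa,\sigma$. If $c>0$ is bounded and $|\D c|\leq1$, then $|E_1|+|E_2|\leq C(|\D c|+\sigma^2)$.
\item[(P2)] The equation $E[c]=0$ is equivalent to
$$c_{\tau\tau}+c_\tau=\sigma^2G(\tau,c,c_\tau,\nabla c,\nabla c_\tau,\nabla^2c),$$
where $G$ is affine in its last two arguments, with coefficients that are polynomials in $c,c_\tau,\nabla c,1/\rho,(1+\sigma^2Y\cdot Y)^{-1},\lambda,\kappa,\sigma$.
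\end{itemize}
We do not yet know that $\Sigma$ has the form $r=R(\theta,t)$. Until Proposition \ref{gradient}, $E$ is applied only to test functions.

\subsection{Barriers}
\begin{lemma}\label{bounds}
Near the origin, $1/C\leq c\leq C$ on $\Sigma$.
\end{lemma}
\begin{proof}
On $\Sigma$ we have $w:=r-t>0$ and $w/t\to0$. Let $g=g(t)$ with $0<\dot g\leq1$. For $F=g-w$,
$$\mathcal{N}[F]=\ddot g-\dot g(2+\dot g)\Big(\frac{n-1}r-\dot\varphi\,(1+\dot g)\Big).$$
By \eqref{touch},
\begin{equation}\label{radial}
\pm\big(t\ddot g/\dot g-2\kappa\big)\geq-C(w/t+\dot g),
\end{equation}
with the upper sign at local maxima of $w-g$ on $\Sigma$ and the lower sign at local minima.

First let $g$ be the multiple of $t^{1+\kappa_0}$ with $g(t_1)=\max_{t=t_1}w$. Then $\sup_{(0,t_1]}\dot g\to0$ as $t_1\to0$, while $t\ddot g/\dot g-2\kappa\leq-\kappa_0$. For small $t_1$, \eqref{radial} excludes a local maximum of $w-g$ in $0<t<t_1$. Hence $w\leq Ct^{1+\kappa_0}$.

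Next define $g_\pm$ by $g_\pm(0)=0$ and $\dot g_\pm=A_\pm\sigma^2\exp(\mp t^{\kappa_0/2})$. The constants $A_\pm>0$ are chosen, for a new $t_1$, so that $g_+(t_1)=\max_{t=t_1}w$ and $g_-(t_1)=\min_{t=t_1}w$. By \eqref{power},
$$\dot g_\pm\leq Ct_1^{\kappa_0}(t/t_1)^{2\kappa_0}\leq Ct^{\kappa_0}\quad\text{on }(0,t_1],$$
with $C$ independent of $t_1$. Since $t\ddot g_\pm/\dot g_\pm-2\kappa=\mp\frac{\kappa_0}2t^{\kappa_0/2}$, \eqref{radial} gives $g_-\leq w\leq g_+$ for small $t_1$. Both $g_\pm$ are comparable to $m$.
\end{proof}

Fix a compact interval of $(0,\infty)$ containing the values of $\lambda^2c$. The coefficient $a$ of $L_a$ will always lie in it. Given $z_0=(\theta_0,\tau_0)$ with $\tau_0$ sufficiently negative, put
$$\sigma_0=\sigma(\tau_0),\qquad y=e^{\gamma(\tau-\tau_0)},\qquad d^2=\frac{|\theta-\theta_0|^2}{\sigma_0^2}+(y-1)^2,\qquad \Omega(z_0)=\{d<2\}.$$
The set $\Omega(z_0)$ is a neighborhood of the ideal point $(\theta_0,-\infty)$, at which $d=1$. It shrinks to that point as $\tau_0\to-\infty$.

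\begin{lemma}\label{barrier}
For each $\eps\in(0,1/2)$ there are $K,\mu,C>0$, independent of $z_0$, such that $\beta=e^{-Kd^2}-e^{-4K}$ satisfies
$$|\D\beta|+|\D^2\beta|\leq Cy,\qquad L_a\beta\geq\mu y\qquad\text{on }\{\eps\leq d\leq2\}.$$
\end{lemma}
\begin{proof}
By \eqref{gamma}, on $\{d\leq2\}$ we have $\sigma/\sigma_0\leq Cy$, and also $\sigma/\sigma_0\geq1/C$ where $y\geq1/2$. This gives the first bound. For $P=d^2$ we have $P_\tau=2\gamma y(y-1)$ and
$$L_aP\leq-2\gamma y+Cy^2 .$$
Moreover $P_\tau^2+a\sigma^2|\nabla P|^2\geq\mu_1y^2$ for some $\mu_1=\mu_1(\eps)>0$. Indeed, the first term suffices if $|y-1|\geq\eps/2$. Otherwise $y\geq1/2$ and $|\theta-\theta_0|\geq\eps\sigma_0/2$, and the second term suffices. Thus
$$e^{KP}L_a\beta\geq(K^2\mu_1-CK)y^2+2\gamma Ky,$$
and we take $K$ large.
\end{proof}

\subsection{The limit function}
\begin{proposition}\label{limit}
There is a positive continuous function $c_0$ on $\Sp$ such that $c-c_0(\theta)\to0$ uniformly on $\Sigma$ as $t\to0$.
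\end{proposition}
\begin{proof}
By compactness, it suffices to show that $c$ has a limit on $\Sigma$ as $(\theta,\tau)\to(\theta_0,-\infty)$, for each $\theta_0$. Let $c_*$ and $c^*$ be the lower and upper limits, and suppose $4j:=c^*-c_*>0$.

Let $P,P'\in\Sigma$ be near the origin, with $\eta/2\leq|\tau'-\tau|\leq2\eta\leq1$ and $|\theta'-\theta|\leq\eta\sigma$, where $\sigma=\sigma(\tau)$. They are spacelike separated, so
$$2(t'-t)(w'-w)+(w'-w)^2+rr'|\theta'-\theta|^2\geq0 .$$
Here $|t'-t|\geq\eta t/C$, $|w'-w|\leq Ct\sigma^2$ and $m(t')/m(t)=1+O(\eta)$. It follows that
\begin{equation}\label{monotone}
\operatorname{sign}(\tau'-\tau)\,\big(c(P')-c(P)\big)\geq-C(\eta+\sigma^2/\eta)\geq-j,
\end{equation}
if $\eta$ is fixed small enough and $P$ is close enough to the origin.

Take a sequence of points $P\in\Sigma$ with $\theta=\theta_0$ tending to the origin. Assume first that $c(P)\geq c_*+2j$ along a subsequence, and let $z_0=(\theta_0,\tau(P)+\eta)$. By \eqref{monotone} there is $\eps=\eps(\eta)$ such that $c\geq c_*+j$ on $\Sigma\cap\{d\leq\eps\}$. Let $\beta$ be given by Lemma \ref{barrier} and let
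$$\psi=\delta\beta+\delta'(\tau-\tau_0),\qquad 0<\delta\leq j,\quad \delta'>0 .$$
Suppose $c-\psi$ has a local minimum on $\Sigma\cap\{\eps<d<2\}$, with value $k$. Then $F=m(\psi+k-c)$ has a local maximum equal to zero on $\Sigma$. By \eqref{touch} and (P1),
$$0\geq E[\psi+k]\geq\delta\mu y+\delta'-C(\delta y+\delta')^2-C\sigma_0^2y .$$
This is impossible if $\delta$ is small, independently of $z_0$, and if $\delta'$ and $\sigma_0$ are then small enough.

Since $c-\psi\to+\infty$ as $\tau\to-\infty$, its minimum on $\Sigma\cap\{\eps\leq d\leq2\}$ is attained where $d=\eps$ or $d=2$. Letting $\delta'\to0$, we get
$$c\geq c_*-o(1)+\delta\beta\qquad\text{on }\Sigma\cap\{\eps\leq d\leq2\},$$
where $o(1)\to0$ as $\tau_0\to-\infty$. Taking the lower limit at $(\theta_0,-\infty)$ gives $\delta(e^{-K}-e^{-4K})\leq o(1)$, a contradiction.

In the remaining case $c(P)\leq c^*-2j$. We take $z_0=(\theta_0,\tau(P)-\eta)$, so that $c\leq c^*-j$ on $\Sigma\cap\{d\leq\eps\}$, and argue in the same way with the maximum of $c+\psi$.
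\end{proof}

We call $c_0$ the \emph{limit function} of $u$.

\begin{proposition}\label{gradient}
Near the origin, $\Sigma$ is given by $r=t+m\,c(\theta,\tau)$, where $c$ is a $\mathcal{C}^2$ solution of $E[c]=0$ and $\D c\to0$ uniformly as $\tau\to-\infty$.
\end{proposition}
\begin{proof}
Fix a small $\delta>0$ and let $P_0\in\Sigma$. After a rotation, $P_0=(r_0e_n,t_0)$. Put
$$\sigma_0=\sigma(t_0),\qquad k=1+\tfrac12c(P_0)\sigma_0^2,\qquad S=\sqrt{k^2-1},\qquad \ell=\delta t_0\sigma_0 .$$
Note that $S$ is comparable to $\sigma_0$. The vectors $\mathbf{e}=(ke_n+e_{n+1})/S$ and $\mathbf{t}=(e_n+ke_{n+1})/S$ complete $e_1,\dots,e_{n-1}$ to a Lorentz frame. Write the points of $\mathbb{L}^{n+1}$ as $P_0+\ell(y'+y_n\mathbf{e}+f\mathbf{t})$, with $y=(y',y_n)\in\R^n$. Then
\begin{equation}\label{boost}
x'=\ell y',\qquad t-t_0=\frac\ell S(y_n+kf),\qquad x_n-r_0-k(t-t_0)=-\ell Sf .
\end{equation}
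On the cylinder $\{|y|\leq1,|f|\leq1\}$ we have $|t-t_0|\leq C\delta t_0$, $|\theta-e_n|\leq C\delta\sigma_0$ and $r=x_n+O(\delta^2t_0\sigma_0^2)$. Since $\ddot m=\kappa\sigma^2/t$, Taylor's formula gives
\begin{equation}\label{taylor}
m(t)\big(c-c(P_0)\big)=-\ell Sf+O(\delta^2t_0\sigma_0^2).
\end{equation}

Extend $u$ to a $1$-Lipschitz function on $\R^n$. In the new frame its graph is the entire graph of a $1$-Lipschitz function $f(y)$ with $f(0)=0$. Over $|y|\leq1$ it lies in the cylinder, hence in $\Sigma$, so there $f$ is $\mathcal{C}^2$ and $|Df|<1$. If $t_0$ is small, Proposition \ref{limit} gives $|c-c(P_0)|\leq\delta^2$ on this piece, and \eqref{taylor} yields $|f|\leq C\delta$.

Let $\nu$ be the future unit normal of $\Sigma$. The mean curvature $\M u/W=\M u\,|\langle\nu,e_{n+1}\rangle|$ is Lorentz invariant, and $e_{n+1}=(k\mathbf{t}-\mathbf{e})/S$. Hence
$$|\M f|=\ell\,|\dot\varphi|\,\frac{|\langle\nu,e_{n+1}\rangle|}{|\langle\nu,\mathbf{t}\rangle|}\leq\frac{C\ell}{t_0}\cdot\frac{k+1}{S}\leq C\delta .$$
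By Lemma \ref{flat}, $|Df(0)|\leq C\delta$. At $P_0$, \eqref{boost} gives
$$dc=-\frac{\ell S}{m}\,df,\qquad d\tau=\frac{\ell}{\lambda t_0S}(dy_n+k\,df),\qquad \frac{d\theta}{\sigma_0}=\frac{\ell}{r_0\sigma_0}\,dy',$$
and the three coefficients are comparable to $\delta$. So $(\theta,\tau)$ are local coordinates on $\Sigma$ at $P_0$, and $|\D c|(P_0)\leq C\delta$ for all small $t_0$, with $C$ independent of $\delta$.

In particular $u_r\neq0$ near the origin. As $u>0$ and $u(0)=0$, we get $u_r>0$, so $(\theta,\tau)$ are global coordinates there.
\end{proof}

Since $u_r=1/R_t$ and $W^2=Q/R_t^2$, \eqref{R} now shows that, uniformly in $\theta$,
\begin{equation}\label{b}
u_r\to1,\qquad \sigma(u)/W\to b_u=c_0^{-1/2}.
\end{equation}

\section{Analyticity of the limit function}\label{s4}
Let $c$ be as in Proposition \ref{gradient}. Evaluating the coefficients in (P1) on $c$, we obtain a linear operator
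$$L=L_{\lambda^2c}+E_2\cdot\D^2+E_1\cdot\D,\qquad |Lc|\leq C\sigma^2 .$$
Its coefficients are continuous, and $E_1,E_2\to0$ uniformly as $\tau\to-\infty$.

\subsection{The linear problem}
Fix $p>n$. We work on $\mathcal{Z}=\Sp\times(-\infty,\tau_1]$. For $z_0\in\mathcal{Z}$, let $\|g\|_{z_0}$ be the $L^p$ average of $g$ over the box $\{|\theta-\theta_0|<\sigma_0,\ |\tau-\tau_0|<1\}\cap\mathcal{Z}$. For $\alpha>0$ put
$$\|g\|_{\mathcal{Y}}=\sup_{z_0\in\mathcal{Z}}e^{\alpha(\tau_1-\tau_0)}\|g\|_{z_0},\qquad
\|f\|_{\mathcal{X}}=\sup|f|+\sup e^{\alpha(\tau_1-\tau)}|\D f|+\|\D^2f\|_{\mathcal{Y}} .$$
Let $\mathcal{Y}\subset L^p_{loc}$ and $\mathcal{X}\subset W^{2,p}_{loc}$ be the corresponding Banach spaces, where the elements of $\mathcal{X}$ are required to vanish on $\tau=\tau_1$. No value is prescribed at $\tau=-\infty$.

\begin{lemma}\label{linear}
There are $\alpha_0\in(0,\gamma)$ and $\tau_*$ such that the following hold for $0<\alpha\leq\alpha_0$ and $\tau_1\leq\tau_*$, with $C_\alpha$ independent of $\tau_1$.
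\begin{itemize}
\item[(a)] If $f\in W^{2,p}_{loc}$ is bounded and $|Lf|\leq e^{\alpha(\tau-\tau_1)}$ on $\mathcal{Z}$, then, whenever $\Omega(z_0)\subset\mathcal{Z}$,
$$|\D f|(z_0)+\|\D^2f\|_{z_0}\leq C_\alpha(1+\sup|f|)\,e^{\alpha(\tau_0-\tau_1)} .$$
\item[(b)] $L:\mathcal{X}\to\mathcal{Y}$ is an isomorphism and $\|L^{-1}\|\leq C_\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Near $z_0$, use $\tau$ and the normal coordinates of $\Sp$ at $\theta_0$ divided by $\sigma_0$. On sets of bounded size in these coordinates, $L$ is uniformly elliptic with bounded coefficients. Its leading coefficients are as close as we wish to uniformly Lipschitz ones if $\tau_*$ is sufficiently negative. Hence the local $W^{2,p}$ estimates and the solvability of local Dirichlet problems \cite[Chapter 9]{GT} hold with uniform constants.

We may also assume that
\begin{equation}\label{sub}
L\tau\geq\tfrac12,\qquad Le^{\alpha\tau}\geq\tfrac\alpha2e^{\alpha\tau}.
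\end{equation}
By the first inequality, the maximum principle holds for bounded functions on subdomains of $\mathcal{Z}$ with no condition at $\tau=-\infty$: one adds a small multiple of $\tau$.

(a) Let $\omega=\osc_{\Omega(z_0)}f$ and $\vartheta=e^{\alpha(\tau_0-\tau_1)}$. By the interior estimates, there is $\eps\in(0,1/2)$, independent of $f$, $\alpha$ and $z_0$, such that $\osc_{\{d\leq\eps\}}f\leq(\omega+\vartheta)/4$. Take the corresponding $\beta$ from Lemma \ref{barrier}, and decrease $\tau_*$ so that $L\beta\geq0$ on $\{\eps\leq d\leq2\}$.

Changing the sign of $f$ if necessary, assume $f(z_0)\geq\inf_{\Omega(z_0)}f+\omega/2$. By \eqref{sub}, the function
$$f-\inf_{\Omega(z_0)}f-\frac\omega4\beta+\vartheta+\frac{2\vartheta}{\alpha}\big(3-e^{\alpha(\tau-\tau_0)}\big)$$
is a supersolution of $L$ on $\{\eps<d<2\}$. It is non-negative on the boundary, hence inside. For a fixed large $N$, the set $\Omega(\theta_0,\tau_0-N)$ lies in $\{\eps<d<3/2\}$, where $\beta\geq4\mu_0$ for a constant $\mu_0>0$. Therefore
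$$\osc_{\Omega(\theta_0,\tau_0-N)}f\leq(1-\mu_0)\osc_{\Omega(\theta_0,\tau_0)}f+\frac{7}{\alpha}\,e^{\alpha(\tau_0-\tau_1)} .$$
Choose $\alpha_0$ with $e^{-\alpha_0N}>1-\mu_0$. Iteration gives $\omega\leq C_\alpha(1+\sup|f|)\vartheta$, and (a) follows from the interior estimates applied to $f-f(z_0)$.

(b) The operator $L$ is bounded, and it is injective by the maximum principle. Suppose first that $|g|\leq e^{\alpha(\tau-\tau_1)}$. Solve $Lf=g$ on $\Sp\times(\tau_1-i,\tau_1)$ with zero boundary values. By \eqref{sub}, $|f|\leq\frac2\alpha(1-e^{\alpha(\tau-\tau_1)})$. Letting $i\to\infty$ we get a solution on $\mathcal{Z}$. By (a) and the local estimates near $\tau=\tau_1$, it satisfies $\|f\|_{\mathcal{X}}\leq C_\alpha$.

Now let $\|g\|_{\mathcal{Y}}\leq1$. Take a partition of unity $\{\chi_i\}$ subordinate to boxes with bounded overlap, with $\D\chi_i$ and $\D^2\chi_i$ uniformly bounded. On a smooth neighborhood in $\mathcal{Z}$ of each box, solve $Lf_i=g$ with zero boundary values. Then $\tilde f=\sum\chi_if_i$ satisfies $\|\tilde f\|_{\mathcal{X}}\leq C$. The error $L\tilde f-g=\sum[L,\chi_i]f_i$ involves only $f_i$ and $\D f_i$. Since $p>n$, it is pointwise bounded by $Ce^{\alpha(\tau-\tau_1)}$, and the previous case removes it.
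\end{proof}

\subsection{Holomorphic extension in the angular variable}
Consider the complex neighborhoods of the sphere
$$\mathcal{T}_\eps=\{\zeta\in\mathbb{C}^n:\ \zeta\cdot\zeta=1,\ |\operatorname{Im}\zeta|<\eps\}.$$

\begin{theorem}\label{analytic}
There are $\eps>0$ and $\tau_2$ such that $c$ and $c_\tau$ extend to bounded continuous functions on $\mathcal{T}_\eps\times(-\infty,\tau_2]$ that are holomorphic in $\zeta$. In particular, $c_0$ is real analytic.
\end{theorem}
\begin{proof}
Since $\sigma^2\leq Ce^{2\gamma\tau}$, Lemma \ref{linear}(a) with $\alpha=\alpha_0$ applies to a multiple of $c$. For all sufficiently negative $\tau_0$ it gives
\begin{equation}\label{decay}
|\D c|(z_0)+\|\D^2c\|_{z_0}+\sigma_0^2\leq Ce^{\alpha_0\tau_0}.
\end{equation}
From now on $\alpha=\alpha_0/2$. The norm of $\mathcal{X}$ controls $f$ and $\D f$ in $L^\infty$, and $\mathcal{Y}$ is a module over $L^\infty$. So by (P1), $f\mapsto E[c+f]$ is a real analytic map from a neighborhood of $0\in\mathcal{X}$ to $\mathcal{Y}$. Its differential at $0$ is $L+L'$, where
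$$|L'f|\leq C(|f|+|\D f|)(|\D c|+|\D^2c|+\sigma^2).$$
By \eqref{decay}, $\|L'\|\leq Ce^{\alpha_0\tau_1}$. By Lemma \ref{linear}(b) we can fix $\tau_1$ so that $L+L'$ is an isomorphism.

Let $\chi(\tau)$ be smooth, equal to $1$ for $\tau\leq\tau_2:=\tau_1-1$ and to $0$ near $\tau_1$. For $\xi\in\mathfrak{so}(n)$ define
$$c^\xi(\theta,\tau)=c\big(e^{\chi(\tau)\xi}\theta,\tau\big).$$
Expression \eqref{E} is invariant under rotations. Hence $E_\xi[c^\xi]=0$, where $E_\xi$ is obtained from \eqref{E} by replacing $\partial_\tau$ with $\partial_\tau-\chi'(\tau)\,(\xi\theta)\cdot\nabla$. As $\chi'$ has compact support, $(\xi,f)\mapsto E_\xi[c+f]$ is real analytic near $(0,0)$, with values in $\mathcal{Y}$.

Moreover, $c^\xi-c\to0$ in $\mathcal{X}$ as $\xi\to0$. For the term $\sup|c^\xi-c|$ this follows from Proposition \ref{limit}. For the other terms it holds on compact sets because $c\in\mathcal{C}^2$, and the tails are uniformly small by \eqref{decay}, since $\alpha<\alpha_0$.

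By the analytic implicit function theorem and its uniqueness statement, $\xi\mapsto c^\xi-c\in\mathcal{X}$ is real analytic near $0$. It therefore has a bounded holomorphic extension to a ball of $\mathfrak{so}(n,\mathbb{C})$, with values in the complexification of $\mathcal{X}$. Thus $c(e^\xi\theta,\tau)$ and $c_\tau(e^\xi\theta,\tau)$ extend holomorphically in $\xi$ to a fixed ball, continuously and boundedly in $\theta$ and $\tau\leq\tau_2$.

Finally take $\xi=v\theta^T-\theta v^T$, with $v\in\mathbb{C}^n$ and $v\cdot\theta=0$. The map $v\mapsto e^\xi\theta$ is a holomorphic chart of the complex sphere around $\theta$, of size independent of $\theta$ and real for real $v$. The resulting local extensions agree on $\Sp$, so they glue on some $\mathcal{T}_\eps$. The last assertion follows from Montel's theorem.
\end{proof}

\section{Existence and classification of conelike singularities}\label{s5}
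We now solve the singular Cauchy problem at $\tau=-\infty$. Only the continuity of the coefficients in $\tau$ is needed.

\begin{theorem}\label{cauchy}
Every positive real analytic function $c_0$ on $\Sp$ is the limit function of exactly one conelike solution. For this solution, $c-c_0$, $c_\tau$, $c_{\tau\tau}$ and all their $\theta$-derivatives are $O(\sigma^2)$.
\end{theorem}
\begin{proof}
The components $\partial_i-\theta_i\,\theta\cdot\partial$ of $\nabla$ are holomorphic vector fields tangent to the complex sphere, and $\Delta c$ and $\nabla^2c(Y,Y)$ are contractions of the matrix $\nabla(\nabla c)$. Thus (P2) makes sense on $\mathcal{T}_\eps$. Take any $\eps<1/2$ such that $c_0$ is holomorphic on $\mathcal{T}_{2\eps}$.

For large $N$ let
$$\delta(\zeta,\tau)=\eps-|\operatorname{Im}\zeta|-N\sigma(\tau).$$
Consider the Banach space of continuous maps $V=(V_1,V_2,V_3)$ from $\{\delta>0\}$ to $\mathbb{C}\times\mathbb{C}\times\mathbb{C}^n$, holomorphic in $\zeta$, with $\|V\|=\sup\delta^{1/2}|V|<\infty$. To $V$ we associate $U=(c,\pi,Z)$ by
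\begin{equation}\label{volterra}
\begin{gathered}
c=c_0+\int_{-\infty}^\tau V_1\,\sigma\,d\tau',\qquad Z=\nabla c_0+\int_{-\infty}^\tau V_3\,\sigma\,d\tau',\\
\pi=\int_{-\infty}^\tau\frac{e^{\tau'}\sigma(\tau')}{e^{\tau}\sigma(\tau)}\,V_2\,\sigma\,d\tau' ,
\end{gathered}
\end{equation}
and we define
$$\mathcal{F}(V)=\big(\pi,\ G(\tau,c,\sigma\pi,Z,\sigma\nabla\pi,\nabla Z),\ \nabla\pi\big).$$

Cauchy's estimate along the complex flows of the components of $\nabla$ gives $|\nabla V|\leq C\|V\|\delta^{-3/2}$. By \eqref{gamma}, the quotient in \eqref{volterra} is at most $1$, and $\sigma\,d\tau'\leq\gamma^{-1}d\sigma$. With $U_0=(c_0,0,\nabla c_0)$, integration gives
\begin{equation}\label{nagumo}
|U-U_0|+\delta^{1/2}|\nabla(U-U_0)|\leq C\|V\|/N .
\end{equation}
On the domain we have $\sigma<\eps/N$. So if $|U-U_0|\leq1$ and $N$ is large, the denominators in (P2) are close to $1$. Then $\mathcal{F}(V)$ is affine in $\nabla U$, with coefficients that are bounded and Lipschitz in $U$, uniformly in $N$.

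By \eqref{nagumo}, there is $K_0$ such that for every $K\geq K_0$ and all $N$ large enough, depending on $K$,
$$\|\mathcal{F}(V)\|\leq K_0,\qquad \|\mathcal{F}(V)-\mathcal{F}(V')\|\leq\frac CN\|V-V'\|\qquad\text{if }\|V\|,\|V'\|\leq K .$$
Hence $\mathcal{F}$ has a unique fixed point in the ball of radius $K$. By uniqueness, it is real on $\Sp$.

\emph{Existence.} For the fixed point, $c_\tau=\sigma\pi$, $Z=\nabla c$ and $(e^\tau c_\tau)_\tau=e^\tau\sigma^2G$. So $c$ is a $\mathcal{C}^2$ solution of $E[c]=0$. On $\{\delta>\eps/2\}$ the map $V$ is bounded, so $\pi=O(\sigma)$, and the stated estimates follow. By \eqref{R}, $R=t+mc$ satisfies $R_t>1$, $Q>0$ and $R/t\to1$ for small $t$. Thus $r=R(\theta,t)$ is the graph of a $\mathcal{C}^2$ function $u$ on a punctured neighborhood of the origin, with $W^2=Q/R_t^2>0$. This is a conelike solution with limit function $c_0$.

\emph{Uniqueness.} Let $c$ come from any conelike solution with limit function $c_0$. By Theorem \ref{analytic} and Cauchy's estimate, $G$ evaluated on $c$ is bounded on some $\mathcal{T}_\eps\times(-\infty,\tau_2]$. Since $c_\tau$ is bounded, (P2) gives
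$$c_\tau=\int_{-\infty}^\tau e^{\tau'-\tau}\sigma^2G\,d\tau'=O(\sigma^2),$$
first on $\Sp$ and then, by analytic continuation, on $\mathcal{T}_\eps$. After decreasing $\eps$, the map $V=(c_\tau/\sigma,G,\nabla c_\tau/\sigma)$ is bounded, and it is a fixed point of $\mathcal{F}$ for all large $N$. Given two such solutions, choose a common $\eps$ and a common bound $K\geq K_0$, and then $N$ large. The two fixed points coincide, so the solutions agree near the origin.
\end{proof}

\begin{proposition}\label{hessian}
Near the origin, the level sets of a conelike solution are real analytic and strictly convex, and
$$\det D^2u=-\kappa(u)\,\frac{W^2}{r^n}\,\big(1+O(\sigma^2)\big).$$
\end{proposition}
\begin{proof}
Let $X(\theta,t)=R\,\theta$. Differentiate $u(X)=t$ twice, using an orthonormal frame of $\Sp$ and $Du=(\theta-\nabla R/R)/R_t$. By \eqref{R} and Theorem \ref{cauchy},
\begin{align*}
R_t\,D^2u(X_i,X_j)&=R\delta_{ij}-R_{ij}+2R_iR_j/R=t\big(\delta_{ij}+O(\sigma^2)\big),\\
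R_t\,D^2u(X_i,X_t)&=-R_{it}+R_tR_i/R=O(\sigma^2),\\
R_t\,D^2u(X_t,X_t)&=-R_{tt}=-\kappa c_0\sigma^2t^{-1}\big(1+O(\sigma^2)\big).
\end{align*}
The first line gives the convexity, and $R$ is analytic in $\theta$. The Jacobian of $X$ is $R^{n-1}R_t$ and $W^2=c_0\sigma^2(1+O(\sigma^2))$, which gives the determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume \eqref{H}. By \eqref{b}, $b_u$ exists and equals $c_0^{-1/2}$. It is analytic by Theorem \ref{analytic}, and $u\mapsto b_u$ is bijective by Theorem \ref{cauchy}.

Assume now that $t\dot\varphi\geq n-1$ near $0$ and that $u$ is conelike. Let $k\in(0,1)$ be the maximum of $u/r$ on a small sphere. Then $u-kr$ has a positive maximum inside the punctured ball. At that point, since $u<r$,
$$\M u\leq\M(kr)=\frac{(n-1)k}{r}<\frac{n-1}{u}\leq\dot\varphi(u),$$
which contradicts \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
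By Proposition \ref{alternative}, $u\in\mathcal{M}$ if and only if either $u$ is conelike for the weight $\varphi(t)$, or $-u$ is conelike for the weight $\varphi(-t)$. Both weights satisfy \eqref{H}, with $\kappa\to n-1$. In the first case \eqref{b} gives $B_u=e^{\varphi(0)}b_u$, and in the second $B_u=-e^{\varphi(0)}b_{-u}$. Since $\Sp$ is connected, Theorem \ref{B} gives the bijection.

Formula \eqref{expansion} follows from $r-t=m\,(c_0+O(\sigma^2))$ and
$$m=\frac{e^{-2\varphi(0)}\,t^{2n-1}}{2(2n-1)}\big(1+O(t)\big).$$
The remaining assertions follow from Proposition \ref{hessian}, since $K=-\det D^2u/W^4$ when $n=2$.
\end{proof}

\begin{remark}
Let $n=2$ and let $\varphi$ be analytic. In the parametrization \eqref{data} with $A\equiv0$ one has $r\sim v|B|$ and $W\sim v$, so $|B|=|B_u|$ at corresponding directions. The Jordan curve of \cite[Theorem B]{MMS} is therefore similar to $\{|B_u(\theta)|\,\theta\}$. The sign of $B_u$ distinguishes the upper light cone from the lower one.
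\end{remark}

\begin{remark}
If $\varphi=\alpha\log t$ with $\alpha\leq0$, then every positive solution that tends to $0$ at the puncture is conelike. Indeed $\M u\leq0<\M(\eps r)$, so $u\geq\eps r$ for some $\eps>0$ by comparison, and Lemma \ref{cone} applies. Theorem \ref{B} then classifies all isolated singularities lying on the hyperplane $t=0$.
\end{remark}

\section{Non-degenerate singularities and analyticity of the weight}\label{s6}
Let $n=2$. A $\varphi$-maxface in the sense of \cite{MMS} is in particular a $\mathcal{C}^2$ map $\Psi=(x_1,x_2,t)$ of a complex parameter $z=s+iv$ such that
\begin{equation}\label{maxface}
(x_1)_z^2+(x_2)_z^2=t_z^2,\qquad \operatorname{div}\big(e^{-\varphi(t)}Dx_j\big)=0,\quad j=1,2 .
\end{equation}
These are the only properties we use.

We also need the theorem of Nirenberg and Nishida \cite{Nir,Nis}, in the following form. Let $\mathcal{H}_\varrho$, $\varrho_0/2\leq\varrho\leq\varrho_0$, be the spaces of bounded holomorphic maps from $\{|y|<\varrho\}$ to $\mathbb{C}^2$, and let $U_0\in\mathcal{H}_{\varrho_0}$. Suppose that, for $\varrho'<\varrho$, $\mathcal{G}$ maps $\{|t|<\eta\}\times\{\|U-U_0\|_\varrho<\eta\}$ holomorphically into $\mathcal{H}_{\varrho'}$, with bound and Lipschitz constant in $U$ at most $C/(\varrho-\varrho')$. Then for small $|t|$ the problem $U_t=\mathcal{G}(t,U)$, $U(0)=U_0$, has a solution that is holomorphic in $t$, and for real $t$ this is the only $\mathcal{C}^1$ solution.

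\begin{proof}[Proof of Theorem \ref{C}]
Put $k=e^{-\varphi(t)}$. We pass to the Euclidean partner of $\Psi$ introduced in \cite{MMS}. By \eqref{maxface}, the equations
$$X_z=ik\,(x_2)_z,\qquad Y_z=-ik\,(x_1)_z,\qquad Z=\int_0^te^{-\varphi}$$
define a conformal map $\psi=(X,Y,Z)$ into $\R^3$ with $\psi(0)=0$, and $\operatorname{div}(k^{-1}DX)=0$. By \eqref{data}, along $v=0$,
$$\psi_s=k(-B\sin s,-B\cos s,A),\qquad \psi_v=k(A\sin s,A\cos s,B).$$
So near the origin $\psi$ is a graph $X=f(Y,Z)$, with $f_Y=\tan s$ and $f_Z=0$ along $v=0$. The equation for $X$ becomes
\begin{equation}\label{minimal}
\Big(\frac{f_Y}{kV}\Big)_Y+\Big(\frac{f_Z}{kV}\Big)_Z=0,\qquad V=\sqrt{1+|Df|^2}.
\end{equation}

We claim that $f$ is analytic in $Y$ (cf.\ \cite{CE,KN}). As $k$ is a $\mathcal{C}^2$ function of $Z$, we have $f\in\mathcal{C}^{2,\alpha}$ for all $\alpha<1$. Let $\chi$ be a cut-off function in a small disk, equal to $1$ near $0$. The functions $f^\xi=f(Y+\xi\chi,Z)$ depend continuously on $\xi$ in $\mathcal{C}^{2,1/2}$, have fixed boundary values, and solve an equation that is analytic in $(\xi,Df^\xi,D^2f^\xi)$. Its linearization at $\xi=0$ is elliptic without zeroth order term, hence invertible. So $\xi\mapsto f^\xi\in\mathcal{C}^{2,1/2}$ is analytic, which proves the claim.

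Since $t_s=A\neq0$, along $v=0$ the parameter $s$ is an analytic function $s(t)$ of the height. This curve is given by $Y=Y_0(t)$, where
$$\dot Y_0=-k\,g(t),\qquad g=\frac{B(s)}{A(s)}\cos s,$$
and $g$ is analytic. Regard $P=f_Y$ and $Q=f_Z/(kV)$ as functions of $y=Y-Y_0(t)$ and $t$. By the previous paragraph, $t\mapsto U=(P,Q)$ is a $\mathcal{C}^1$ curve in $\mathcal{H}_{\varrho_0}$ for small $\varrho_0$. From \eqref{minimal} and $dZ=k\,dt$ we obtain
\begin{equation}\label{system}
P_t=\big(k^2QV-kgP\big)_y,\qquad Q_t=-\Big(\frac PV+kgQ\Big)_y,\qquad V^2=\frac{1+P^2}{1-k^2Q^2}.
\end{equation}
At $y=0$ we have $P=\tan s$, $Q=0$ and $V=1/\cos s$, so \eqref{system} reads
$$\frac{1}{A\cos^2s}=\frac{k^2Q_y}{\cos s}-kgP_y,\qquad 0=P_y\cos^3s+kgQ_y .$$
Eliminating $P_y$ gives
\begin{equation}\label{k}
k(t)^2\,Q_y(0,t)=\frac{A}{(A^2+B^2)\cos s}\bigg|_{s=s(t)} .
\end{equation}

The right-hand side is analytic and does not vanish, and $Q\mapsto Q_y(0)$ is a bounded functional on $\mathcal{H}_{\varrho_0/2}$. Thus \eqref{k} expresses $k$ as a holomorphic function of $(t,U)$ near $(0,U(0))$. Substituting it in \eqref{system}, we get a closed system $U_t=\mathcal{G}(t,U)$ in which $\varphi$ no longer appears.

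For small $\varrho_0$, the map $\mathcal{G}$ is the $y$-derivative of a map that is holomorphic, bounded and Lipschitz near $(0,U(0))$ with values in $\mathcal{H}_\varrho$, uniformly in $\varrho$. By Cauchy's estimate the Nirenberg--Nishida theorem applies, so $U$ is analytic in $t$. By \eqref{k}, so is $k=e^{-\varphi}$.
\end{proof}

\end{document}
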